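\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ska}[1]{\langle#1\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Stability of vortex polygons and vortex pairs\\ in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
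\maketitle

\begin{abstract}
Near a nondegenerate critical point of the Robin function of a planar domain, a rigidly rotating vortex configuration induces a family of small periodic solutions. Gebhard and Ortega showed that the type of the critical point decides their linear stability if the configuration is stable with simple nontrivial multipliers. They asked what happens for Thomson's polygons, which violate this hypothesis. We extend their theorem to symmetric configurations and multiple multipliers, and we answer the question for generic domains: near a minimum the small $N$-gon is linearly stable if and only if $N\in\{2,3,5,6,7\}$. In particular, an arbitrarily small deformation of the disc destabilizes small squares and stabilizes small heptagons. For two vortices with nonzero total strength in a bounded regular domain, we prove that every strict local minimum, degenerate or not, carries an orbitally stable periodic solution on every energy level close to collision.
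\end{abstract}

\section{Introduction}

Point vortices of strengths $\Gamma_1,\dots,\Gamma_N\in\R\setminus\{0\}$ in a domain $\Omega\subset\R^2$ move according to
\begin{equation}\label{eq:vortex}
\Gamma_j\dot z_j=J\nabla_{z_j}H(z),\qquad H=H_0-F,
\end{equation}
where $J$ is the rotation by $-\pi/2$ and
\[
H_0(z)=-\frac1{\pi}\sum_{j<k}\Gamma_j\Gamma_k\log|z_j-z_k|,\qquad
F(z)=\sum_{j,k=1}^N\Gamma_j\Gamma_k\,g(z_j,z_k).
\]
The function $g$ is symmetric, and $h(x)=g(x,x)$ is called the Robin function. In the classical case $g=g_\Omega$, which means that $-\frac1{2\pi}\log|x-y|-g(x,y)$ is the Dirichlet Green's function of $\Omega$.

The best known periodic solutions in the whole plane are Thomson's regular polygons of $N$ equal vortices. They are stable exactly for $N\le7$, see \cite{CS,KY}. In a disc, small concentric polygons are spectrally stable exactly for $N\le6$, see \cite{Ha,Ku}. These results rest on rotational symmetry.

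In a general domain, Bartsch and Dai \cite{BD} found small, nearly polygonal periodic solutions near critical points of $h$. Bartsch and Gebhard \cite{BG} extended this to other rotating configurations. The stability of these solutions was studied by Gebhard and Ortega \cite{GO}. Suppose that the multiplier $1$ of the planar configuration has algebraic multiplicity four, and that the other multipliers are simple and of modulus one. They proved that the induced solutions are then unstable near a nondegenerate saddle of $h$ and linearly stable near a nondegenerate extremum. For $N=2$ they also showed that almost every member of the family near such an extremum is orbitally stable within its energy level. Their hypothesis excludes every polygon with $N\ge3$, and they asked to what extent polygons in a general domain behave like those in the disc \cite[Section 2]{GO}.

Two recent papers deal with $N=2$. Ibrahim, Qin and Shen \cite{IQS} obtain confinement for all time for almost all data near a nondegenerate minimum in a simply connected domain. At a degenerate point they obtain confinement for a polynomially long time. F\'ejoz and Wang \cite[Theorem B]{FW} work with hydrodynamic Green's functions of smooth domains. They construct elliptic periodic orbits at nondegenerate minima of $h$, and invariant tori over annuli of level curves of $h$ that satisfy a twist condition. They also show that this condition holds near a nondegenerate minimum.

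We first extend the linear theorem of \cite{GO} to configurations with a permutation symmetry and with multiple multipliers of definite type. This settles all polygons except the square and the heptagon. For these two the type of the critical point is not enough. They respond to the strain that the boundary exerts at the critical point, and whenever this strain is nonzero they behave in the opposite way to the disc. We then turn to $N=2$ in bounded domains and remove three restrictions from the nonlinear theorem of \cite{GO}: the exceptional set of parameters, the restriction to one energy level, and the nondegeneracy of the minimum.

Section \ref{sec:results} states the results, and Section \ref{sec:prelim} constructs the solutions. The general linear theorem is proved in Section \ref{sec:one}, the polygons are treated in Section \ref{sec:polygons}, and the pairs in Section \ref{sec:pairs}.

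\section{Statement of results}\label{sec:results}

Put $\Gamma=\sum_j\Gamma_j$, $L=\sum_{j<k}\Gamma_j\Gamma_k$, $M=\diag(\Gamma_1,\Gamma_1,\dots,\Gamma_N,\Gamma_N)$ and $J_N=\diag(J,\dots,J)$. System \eqref{eq:vortex} is Hamiltonian for $\omega(v,w)=\ska{Mv,J_Nw}$. The translations form the space $D=\{\hat a=(a,\dots,a):a\in\R^2\}$.

A periodic solution $z$ is \emph{spectrally unstable} if it has a Floquet multiplier outside $S^1$. It is \emph{linearly stable} if its linearized isoenergetic Poincar\'e map is diagonalizable with spectrum in $S^1$. This is the map induced by the monodromy operator on $\{v:\omega(\dot z(0),v)=0\}/\R\dot z(0)$. The solution is \emph{orbitally stable} if all solutions starting close enough to its orbit, with any energy, remain for all time in a prescribed neighbourhood of the orbit.

Let $\sigma$ be a permutation of the vortices that preserves the strengths and satisfies $\sigma^n=\id$. We call a function $u$ \emph{symmetric} if $u(t+2\pi/n)=\sigma u(t)$. The choice $\sigma=\id$, $n=1$ is allowed. Let $Z(t)=e^{-\nu J_Nt}z_0$, $\nu=\pm1$, be a symmetric solution of the whole-plane system, whose Hamiltonian is $H_0$. Let $X_0(t)$ be the fundamental matrix of the linearization along $Z$. If $\Gamma L\ne0$, then $D\oplus\R z_0\oplus\R J_Nz_0$ is symplectic and invariant under $\sigma^{-1}X_0(2\pi/n)$, see Section \ref{sec:prelim}. We denote its $\omega$-orthogonal complement by $W$ and put
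\[
Y=\sigma^{-1}X_0(2\pi/n)|_W.
\]

\begin{definition}
The configuration $Z$ is \emph{admissible} if $\Gamma L\neq0$ and $1$ is not an eigenvalue of $Y$. It is \emph{strongly stable} if moreover the spectrum of $Y$ lies in $S^1$ and the Hermitian form $i\omega(v,\bar v)$ is definite on each generalized eigenspace of $Y$.
\end{definition}

The second condition is Krein's, see \cite{YS}. It holds automatically at a simple eigenvalue on $S^1$.

\begin{theorem}\label{thm:linear}
Let $g\in\cC^2(\Omega\times\Omega)$, let $a_0$ be a nondegenerate critical point of $h$, and let $Z$ be admissible. For small $r>0$, system \eqref{eq:vortex} has periodic solutions $z^{(r)}(t)=\hat a_0+ru^{(r)}(t/r^2)$ with $u^{(r)}$ symmetric and $u^{(r)}\to Z$ as $r\to0$. For all sufficiently small $r$ the following holds.
\begin{enumerate}
\item[a)] If $a_0$ is a saddle, or if $Y$ has an eigenvalue outside $S^1$, then $z^{(r)}$ is spectrally unstable.
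\item[b)] If $a_0$ is a local extremum and $Z$ is strongly stable, then $z^{(r)}$ is linearly stable.
\end{enumerate}
\end{theorem}

The existence of such families is known \cite{BD,BG}. The linear theorem of \cite{GO} is the case in which $g\in\cC^4$, $n=1$ and $Y$ has simple spectrum on $S^1$.

For Thomson's polygon we take $\Gamma_j=1$, $n=N$ and the cyclic shift $\sigma$. It is admissible for every $N\ge2$, so $z^{(r)}$ is unstable near a nondegenerate saddle. To state what happens at an extremum, identify $\R^2$ with $\C$ and define the \emph{strain}
\[
\alpha=\partial_x^2g(a_0,a_0),
\]
where $\partial_x$ is the Wirtinger derivative in the first argument.

\begin{theorem}\label{thm:polygon}
Let $g$ be smooth and harmonic in each variable, and let $a_0$ be a nondegenerate local extremum of $h$. For all sufficiently small $r>0$ the solution $z^{(r)}$ induced by Thomson's $N$-gon is
\begin{enumerate}
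\item[a)] linearly stable if $N\in\{2,3,5,6\}$, and spectrally unstable if $N\ge8$;
\item[b)] spectrally unstable if $N=4$ and $\alpha\ne0$;
\item[c)] linearly stable if $N=7$ and $\alpha\neq0$.
\end{enumerate}
\end{theorem}

The condition $\alpha\ne0$ is open, and the next statement shows that it is also dense.

\begin{corollary}\label{cor:generic}
Let $\Omega$ be bounded, $g=g_\Omega$, and let $a_0$ be a nondegenerate local minimum of $h$. Consider the property
\begin{itemize}
\item[(P)] the small $N$-gons at $a_0$ are linearly stable if and only if $N\in\{2,3,5,6,7\}$.
\end{itemize}
It holds in the image of $\Omega$ under $z\mapsto z+s(z-a_0)^3$ for all small $s\ne0$. If $\Omega$ is simply connected, it holds in $\Omega$ itself whenever the two eigenvalues of $\nabla^2h(a_0)$ are different.
\end{corollary}

\begin{remark}
At the centre of a disc $\alpha=0$, small squares are spectrally stable, and small heptagons are spectrally unstable \cite{Ha,Ku}. So the hypothesis $\alpha\ne0$ cannot be dropped in b) or c). For the square, $Y$ is diagonalizable with spectrum in $S^1$. Hence Theorem \ref{thm:linear} b) becomes false if strong stability is weakened to this property. We do not classify the cases $N=4,7$ with $\alpha=0$, and we do not claim nonlinear stability for $N\ge3$.
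\end{remark}

Our last results concern two vortices. We call $\Omega$ \emph{regular} if every boundary point is regular for the Dirichlet problem. Bounded domains that are smooth or simply connected are regular.

\begin{theorem}\label{thm:pair}
Let $\Omega$ be bounded and regular, $g=g_\Omega$, $N=2$ and $\Gamma\ne0$. Let $a_0$ be a strict local minimum of $h$, possibly degenerate. For every sufficiently small $\delta>0$ there is an orbitally stable periodic solution of \eqref{eq:vortex} with energy $-\frac L\pi\log\delta$. As $\delta\to0$, its orbit shrinks to $(a_0,a_0)$ and its period tends to $0$. If $a_0$ is nondegenerate, then $z^{(r)}$ is orbitally stable for every sufficiently small $r>0$.
\end{theorem}

In the nondegenerate case the twist behind this theorem is the one found in \cite{FW}. The additional step is to produce invariant tori arbitrarily close to the periodic orbit at each fixed energy. The degenerate case lets us dispense with the genericity assumption of \cite{GO} in simply connected domains.

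\begin{corollary}\label{cor:every}
In every bounded simply connected domain, the $2$-vortex problem with $\Gamma_1+\Gamma_2\ne0$ has orbitally stable periodic solutions of arbitrarily small period.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

From now on $a_0=0$. The substitution $z(t)=ru(t/r^2)$ turns \eqref{eq:vortex} into
\begin{equation}\label{eq:scaled}
M\dot u=J_N\nabla H_r(u),\qquad H_r(u)=H_0(u)-F(ru).
\end{equation}

\subsection{The whole-plane case}

We collect some identities from \cite[Section 3]{GO}. The behaviour of $H_0$ under translations and dilations, together with the equation for $Z$, gives
\begin{equation}\label{eq:H0}
\nabla H_0\perp D,\quad \nabla^2H_0\,D=0,\quad \ska{\nabla H_0(z),z}=-\frac L\pi,\quad \nabla H_0(z_0)=-\nu Mz_0.
\end{equation}
The symmetry of $g$ gives $\nabla F(\hat a)=\Gamma M\widehat{\nabla h(a)}$. Hence
\begin{equation}\label{eq:F}
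\nabla F(0)=0,\qquad \nabla^2F(0)\hat a=\Gamma M\widehat{\nabla^2h(0)a}.
\end{equation}
By \eqref{eq:H0} the planes $D$ and $\R z_0\oplus\R J_Nz_0$ are $\omega$-orthogonal. They are symplectic if $\Gamma L\ne0$. The functions $\hat a$, $\dot Z$ and $Z-2t\dot Z$ solve the linearized equation. Therefore $\sigma^{-1}X_0(2\pi/n)$ is the identity on $D$ and a nontrivial unipotent map on the second plane. For admissible $Z$ its fixed space is $D\oplus\R\dot Z(0)$.

\subsection{The existence result}

We include a proof because Section \ref{sec:polygons} uses its equations.

\begin{proposition}\label{prop:existence}
Under the assumptions of Theorem \ref{thm:linear}, there is a continuous family $u^{(r)}$, $0\le r<r_0$, of symmetric solutions of \eqref{eq:scaled} with $u^{(0)}=Z$. For $r>0$ it is locally unique up to time shifts. If $g$ is smooth, the family is smooth in $r$.
\end{proposition}

\begin{proof}
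We work in the spaces of symmetric $\cC^1$ and $\cC^0$ functions. Let $\Pi$ be the $L^2$-orthogonal projection onto the constants in $D$. The map $\Phi(u)=-J_NM\dot u-\nabla H_0(u)$ satisfies $\Pi\Phi=0$. Consider the equations
\begin{equation}\label{eq:ift}
\Phi(u)+\big(r^2(\id-\Pi)+\Pi\big)\frac{\nabla F(ru)}r=\kappa\dot Z,\qquad \ska{u,\dot Z}_{L^2}=0
\end{equation}
for $u$ and $\kappa\in\R$. At $r=0$ the quotient is read as $\nabla^2F(0)u$. Since $Z$ has mean zero, $(u,\kappa)=(Z,0)$ is a solution for $r=0$.

The operator $\cL=D\Phi(Z)$ is symmetric and Fredholm of index $0$, with kernel $D\oplus\R\dot Z$. The linearization of \eqref{eq:ift} is
\begin{equation}\label{eq:iftlin}
(v,\kappa)\mapsto\big(\cL v+\Pi\nabla^2F(0)v-\kappa\dot Z,\ \ska{v,\dot Z}_{L^2}\big).
\end{equation}
The three terms in the first component are mutually orthogonal. So an element of the kernel has $\kappa=0$, $v=\hat a\in D$ and, by \eqref{eq:F}, $\nabla^2h(0)a=0$. Thus \eqref{eq:iftlin} is an isomorphism, and the implicit function theorem applies.

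For $r>0$ a solution of \eqref{eq:ift} satisfies $\Pi\nabla F(ru)=0$, and hence $-J_NM\dot u-\nabla H_r(u)=\kappa\dot Z$. Pairing with $\dot u$ gives $\kappa=0$. Conversely, a suitable time shift of any symmetric solution near $Z$ solves \eqref{eq:ift}.
\end{proof}

\section{The bifurcation of the multiplier $1$}\label{sec:one}

Let $X_r(t)$ be the fundamental matrix of the linearization of \eqref{eq:scaled} along $u^{(r)}$. The symplectic map $\hat X_r=\sigma^{-1}X_r(2\pi/n)$ fixes $v_r=\dot u^{(r)}(0)$ and satisfies $\hat X_r^n=X_r(2\pi)$. By \eqref{eq:H0}, $\omega(v_0,z_0)=-L/\pi\ne0$. So for small $r$ we can define on $E=D\oplus W$ the maps
\[
\iota_rx=x-\frac{\omega(v_r,x)}{\omega(v_r,z_0)}z_0,\qquad P_r=\pi_r\hat X_r\iota_r,
\]
where $\pi_r$ is the projection onto $E$ along $\R v_r\oplus\R z_0$. Since $\omega(z_0,E)=0$, the map $\iota_r$ identifies $E$ symplectically with $\{v:\omega(v_r,v)=0\}/\R v_r$. Hence $P_r$ is symplectic and $P_r^n$ is the linearized isoenergetic Poincar\'e map. Moreover $P_r\to P_0=\id_D\oplus Y$.

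The following expansion is the counterpart of those in \cite[Sections 3 and 5]{GO}.

\begin{lemma}\label{lem:slow}
The two eigenvalues of $P_r$ that tend to $1$ are
\[
\lambda_\pm(r)=1\pm\frac{2\pi\Gamma}n\,r^2\sqrt{-\det\nabla^2h(0)}+o(r^2).
\]
\end{lemma}

\begin{proof}
Define $B:D\to D$ by $B\hat a=-\Gamma\widehat{J\nabla^2h(0)a}$. By \eqref{eq:H0} and \eqref{eq:F}, the matrix $M^{-1}J_N\nabla^2H_r(u^{(r)}(t))$ acts on $D$ as $r^2B+o(r^2)$. So $\hat a+r^2tB\hat a$ solves the linearized equation up to $o(r^2)$. Gronwall's lemma gives $\hat X_r\hat a=\hat a+\frac{2\pi}nr^2B\hat a+o(r^2)$. Next,
\[
\omega(v_r,\hat a)=-r\ska{\nabla F(ru^{(r)}(0)),\hat a}=-r^2\ska{z_0,\nabla^2F(0)\hat a}+o(r^2)=o(r^2),
\]
because $Mz_0\perp D$. Consequently $P_r|_D=\id+\frac{2\pi}nr^2B+o(r^2)$. Dividing the two columns that belong to $D$ by $r^2$, we find
\[
r^{-4}\det\big(P_r-(1+r^2\mu)\id\big)\to\det\big(\tfrac{2\pi}nB-\mu\id\big)\det(Y-\id)
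\]
locally uniformly in $\mu\in\C$. The eigenvalues of $B$ are $\pm\Gamma\sqrt{-\det\nabla^2h(0)}$, and Hurwitz's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Part a) follows from Lemma \ref{lem:slow} and the continuity of the spectrum.

At an extremum, $\lambda_\pm(r)=1\pm ibr^2+o(r^2)$ with real $b\ne0$. The spectrum of $P_r$ is invariant under $\lambda\mapsto1/\bar\lambda$, and this map preserves each of the two expansions. Thus $\lambda_\pm(r)$ are simple and lie on $S^1$.

Now let $\lambda$ be an eigenvalue of $Y$. The spectral subspace of $P_r$ for the eigenvalues near $\lambda$ converges to the generalized eigenspace of $Y$. So $i\omega(v,\bar v)$ is definite on it for small $r$. Since $P_r$ preserves this form, it is unitary on that subspace. This proves b).
\end{proof}

\section{Application to Thomson's polygons}\label{sec:polygons}

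\subsection{Fourier coordinates}

Put $\zeta_j(t)=e^{i(t+2\pi j/N)}$ and $R^2=(N-1)/(2\pi)$. The polygon is $Z=R\zeta$, and $(\sigma u)_j=u_{j+1}$. With $u=Rv$, equation \eqref{eq:scaled} reads
\begin{equation}\label{eq:complex}
i\dot{\bar v}_j=\partial_{v_j}\Psi,\qquad \Psi=\frac2{N-1}\sum_{j<k}\log|v_j-v_k|^2+\Psi_1,\qquad\Psi_1=\frac2{R^2}F(rRv).
\end{equation}
We multiply vectors in $\C^N$ componentwise and form inner products by averaging over $t$ and $j$. The functions $e_m=\zeta^m$, $m\in\Z$, are then an orthonormal basis of the symmetric functions.

Write $v=\zeta(1+\xi)$ and expand $\zeta_j/(v_j-v_k)$ in a geometric series. Then \eqref{eq:complex} becomes
\begin{equation}\label{eq:xi}
\bar\xi+i\dot{\bar\xi}+T_1\xi-T_2(\xi,\xi)+T_3(\xi,\xi,\xi)-\dots=\zeta\,\partial_v\Psi_1
\end{equation}
with the symmetric multilinear maps
\[
T_l(\xi^1,\dots,\xi^l)_j=\frac2{N-1}\sum_{k\ne j}\frac{\zeta_j}{\zeta_j-\zeta_k}\prod_{b=1}^l\frac{\zeta_j\xi^b_j-\zeta_k\xi^b_k}{\zeta_j-\zeta_k}.
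\]
Substituting $s=\zeta_k/\zeta_j$, we get
\[
T_l(e_{m_1},\dots,e_{m_l})=\tau(w_{m_1}\cdots w_{m_l})\,e_{m_1+\dots+m_l},
\]
where
\[
w_m(s)=\frac{1-s^{m+1}}{1-s},\qquad\tau(w)=\frac2{N-1}\sum_{s^N=1,\ s\ne1}\frac{w(s)}{1-s}.
\]
Pairing $s$ with $\bar s$ shows $\tau(1)=1$. Also $\tau(s^{k+1})-\tau(s^k)=\frac2{N-1}$ for $1\le k<N$. Hence
\begin{equation}\label{eq:tau}
\tau(s^k)=\frac{2k-N-1}{N-1}\qquad(1\le k\le N).
\end{equation}
In particular $T_1e_m=\mu_me_m$, where $\mu_m$ is $N$-periodic in $m$ and
\[
\mu_m=1-\frac{m(N-m)}{N-1}\qquad(0\le m\le N).
\]

We linearize \eqref{eq:complex} and its conjugate along $u^{(r)}/R$. We look for solutions $(\delta v,\delta\bar v)=e^{i\lambda t}(\zeta a,\bar\zeta b)$ with independent symmetric functions $a,b$. It follows that $e^{2\pi i\lambda/N}$ is an eigenvalue of $\hat X_r$ if and only if the operator
\[
\cA(r,\lambda)=\begin{pmatrix}1+\lambda-i\partial_t+\cR&\overline{\cT}\\ \cT&1-\lambda+i\partial_t+\overline{\cR}\end{pmatrix},
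\]
acting on pairs $(a,b)$, has a kernel. Here
\[
\cT_{jk}=-\zeta_j\zeta_k\,\partial_{v_j}\partial_{v_k}\Psi,\qquad
\cR_{jk}=-\bar\zeta_j\zeta_k\,\partial_{\bar v_j}\partial_{v_k}\Psi_1 .
\]
The operator $\cA(r,\lambda)$ has compact resolvent. It is self-adjoint for real $\lambda$, because $\overline\cT=\cT^*$ and $\cR=\cR^*$. The logarithmic part of $\Psi$ contributes
\begin{equation}\label{eq:logpart}
T_1-2T_2(\xi,\cdot)+3T_3(\xi,\xi,\cdot)+O(|\xi|^3)
\end{equation}
to $\cT$. For $r=0$ the span of $(e_m,0)$ and $(0,e_m)$ is invariant, and the corresponding block is
\[
A_m(\lambda)=\begin{pmatrix}1+\lambda+m&\mu_m\\ \mu_m&1-\lambda-m\end{pmatrix},\qquad\det A_m=1-\mu_m^2-(\lambda+m)^2.
\]

\begin{proof}[Proof of Theorem \ref{thm:polygon} a)]
For $r=0$ the linearized equation is autonomous in the rotating frame. It splits into $N$ two-dimensional systems, one for each Fourier mode in $j$. So the eigenvalues of $\hat X_0$, with multiplicity, are $e^{2\pi i\lambda/N}$ with
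\[
\lambda=-m\pm\sqrt{1-\mu_m^2},\qquad0\le m\le N-1.
\]
For $N=2$ we have $W=0$, and Theorem \ref{thm:linear} applies at once. For $N\ge3$ the modes $m=0,1,N-1$ give the exponent $0$ four times and the exponents $\pm2$, all modulo $N$. No exponent with $2\le m\le N-2$ is a multiple of $N$. So $Z$ is admissible.

If $N\ge8$, then $\mu_4<-1$, and $Y$ has an eigenvalue outside $S^1$. For smaller $N$ the exponents of $Y$ modulo $N$ are as follows, with independent signs.
\[
\begin{array}{c|l}
N=3&\pm2\\[2pt]
N=4&2,\ \ 2,\ \ 2\pm\frac{2\sqrt2}3\\[2pt]
N=5&\pm2,\ \ \pm2\pm\frac{\sqrt3}2\\[2pt]
N=6&\pm2,\ \ \pm2\pm\frac45,\ \ 3\pm\frac35\\[2pt]
N=7&\pm2,\ \ \pm2\pm\frac{\sqrt5}3,\ \ 3,\ \ 3,\ \ -3,\ \ -3
\end{array}
\]
For $N=3,5,6$ they are real and pairwise different modulo $N$. Theorem \ref{thm:linear} gives the claim.
\end{proof}

\subsection{The effect of the strain}

Now let $N\ge4$ and $\alpha\ne0$. After a rotation of the plane we may assume $\alpha>0$. Put
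\[
\varepsilon=4N\alpha r^2,\qquad S_k=\sum_jv_j^k.
\]
Since $g$ is harmonic in each variable, its Taylor series consists of the monomials $x^ky^l$, $x^k\bar y^l$ and their conjugates. Therefore, up to a constant,
\begin{equation}\label{eq:Psi1}
\Psi_1=\re\big(\varepsilon S_2+c_3r^3S_3+c_4r^4S_4\big)+r^2Q_2+r^3Q_3+r^4Q_4+O(r^5).
\end{equation}
Here $c_3,c_4\in\C$, and $Q_k$ is a linear combination of the products $S_lS_{l'}$, $S_l\bar S_{l'}$, $\bar S_l\bar S_{l'}$ with $l,l'\ge1$ and $l+l'=k$. Note that $S_1=S_2=S_3=0$ at $v=\zeta$.

\begin{lemma}\label{lem:shape}
The solution $u^{(r)}=R\zeta(1+\xi)$ satisfies
\[
\xi=\varepsilon(qe_2+pe_{-2})+O(r^3),\qquad p=-\frac3{3+\mu_2^2},\quad q=\frac{\mu_2}{3+\mu_2^2}.
\]
\end{lemma}

\begin{proof}
Let $F_k$ be the part of degree $k$ in the Taylor series of $F$. For $k=2,3,4$, each term in the derivative of $F_k$ along $D$ contains one of $S_1,S_2,S_3$ or a conjugate as a factor. So $\Pi\nabla F_k(Z)=0$, and at $u=Z$ the left side of the first equation in \eqref{eq:ift} equals $r^2\nabla F_2(Z)+O(r^3)$. Hence $u^{(r)}=Z+r^2u_2+O(r^3)$, where $u_2$ is determined by inverting \eqref{eq:iftlin}.

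It suffices to find a solution of $\cL u_2=-\nabla F_2(Z)$ that has mean zero and is orthogonal to $\dot Z$. In the coordinate $\xi$ this equation is $\bar\xi+i\dot{\bar\xi}+T_1\xi=\varepsilon e_2$. The function $\varepsilon(qe_2+pe_{-2})$ solves it, since $-p+\mu_2q=1$ and $3q+\mu_2p=0$. It also has the two other properties.
\end{proof}

From \eqref{eq:logpart}, \eqref{eq:Psi1} and Lemma \ref{lem:shape} we obtain
\begin{equation}\label{eq:A}
\cA(r,\lambda)=\cA(0,\lambda)+\varepsilon\begin{pmatrix}0&C^*\\C&0\end{pmatrix}+r^2\mathcal Q+O(r^3),
\end{equation}
where $Ce_m=U_me_{m+2}+V_me_{m-2}$ with
\[
U_m=-1-2q\,\tau(w_2w_m),\qquad V_m=-2p\,\tau(w_{-2}w_m).
\]
The operator $\mathcal Q$ comes from $Q_2$, which depends only on $S_1$ and $\bar S_1$. It therefore annihilates $(e_m,0)$ for $m\not\equiv-1$ and $(0,e_m)$ for $m\not\equiv1$ modulo $N$.

\subsection{The square}

\begin{proof}[Proof of Theorem \ref{thm:polygon} b)]
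For $N=4$ we have $\mu_2=-\frac13$ and $q=-\frac3{28}$. By \eqref{eq:tau}, $3\tau(s^k)=3,-3,-1,1$ for $k=0,1,2,3$. Hence
\[
\tau(w_2w_1)=\tau(1+2s+2s^2+s^3)=-\tfrac43,\qquad U_1=-\tfrac97.
\]
The only singular blocks at $\lambda=-2$ are $A_1=\diag(0,2)$ and $A_3=\diag(2,0)$. So the kernel of $\cA(0,-2)$ is spanned by $(e_1,0)$ and $(0,e_3)$. Both vectors are annihilated by $\mathcal Q$.

Put $\lambda=-2+\varepsilon\ell$ with $\ell\in\C$ bounded. By \eqref{eq:A} and Lyapunov--Schmidt reduction, $\cA(r,\lambda)$ has a kernel if and only if a matrix of the form
\[
\varepsilon\begin{pmatrix}\ell&-9/7\\-9/7&-\ell\end{pmatrix}+O(r^3)
\]
is singular. This matrix is holomorphic in $\ell$. By Hurwitz's theorem it is singular for two values $\ell=\pm\frac97i+o(1)$. The corresponding Floquet multipliers $e^{2\pi i\lambda}$ have modulus $\exp(\pm\frac{288\pi}7\alpha r^2+o(r^2))\neq1$.
\end{proof}

\subsection{The heptagon}

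Let $N=7$. Then
\[
\mu_1=0,\quad\mu_2=\mu_5=-\tfrac23,\quad\mu_3=\mu_4=-1,\quad p=-\tfrac{27}{31},\quad q=-\tfrac6{31}.
\]
By \eqref{eq:tau}, $3\tau(s^k)=3,-3,-2,-1,0,1,2$ for $k=0,\dots,6$. On the seventh roots of unity, $w_5=w_{-2}=-s^{-1}$. Multiplying out, we find
\begin{equation}\label{eq:table}
\begin{gathered}
\tau(w_2w_1)=-\tfrac83,\qquad\tau(w_2w_3)=-\tfrac{11}3,\qquad\tau(w_{-2}w_3)=0,\\
\tau(w_{-2}w_5)=\tfrac13,\qquad\tau(w_2w_{-2})=-\tfrac23,\qquad\tau(w_2w_{-2}w_3)=3.
\end{gathered}
\end{equation}
Consequently $U_1=-\frac{63}{31}$, $U_3=-\frac{75}{31}$, $V_3=0$ and $V_5=\frac{18}{31}$.

The only singular block at $\lambda=-3$ is $A_3$. So $0$ is a simple eigenvalue of $\cA(0,-3)$, with unit eigenvector $f=(e_3,e_3)/\sqrt2$. For real $(r,\lambda)$ near $(0,-3)$ it continues to a real eigenvalue $d(r,\lambda)$ of $\cA(r,\lambda)$, which depends continuously on $(r,\lambda)$. From the block $A_3$ we read off
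\begin{equation}\label{eq:d0}
d(0,\lambda)=1-\sqrt{1+(\lambda+3)^2}.
\end{equation}

\begin{lemma}\label{lem:d}
We have $d(r,-3)=\frac{185652}{29791}\,\varepsilon^2+O(r^5)$.
\end{lemma}

\begin{proof}
Put $\cK=\cA(r,-3)-\cA(0,-3)$, which is $O(r^2)$. Let $\mathcal G$ be the inverse of $\cA(0,-3)$ on $f^\perp$, extended by $\mathcal Gf=0$. Second order perturbation theory gives
\begin{equation}\label{eq:second}
d(r,-3)=\ska{\cK f,f}-\ska{\mathcal G\cK f,\cK f}+O(r^6).
\end{equation}

\emph{The mean of $\xi$.} Put $\xi^0=\ska{\xi,e_0}$ and take the mean of \eqref{eq:xi}. On the right side, the term $\varepsilon\zeta v$ contributes $\varepsilon^2p+O(r^5)$. The terms $r^k\zeta v^{k-1}$ with $k=3,4$ have mean $O(r^{k+2})$. By Lemma \ref{lem:shape}, $S_1=O(r^3)$ and $S_2,S_3=O(r^2)$ along the solution, so the $Q_k$ contribute $O(r^5)$. The left side has mean $2\re\xi^0-2pq\,\tau(w_2w_{-2})\varepsilon^2+O(r^5)$. Thus
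\[
2\re\xi^0=\big(p-\tfrac43pq\big)\varepsilon^2+O(r^5).
\]

\emph{The first term of \eqref{eq:second}.} We claim that $\Psi_1$ contributes only $O(r^5)$. The term with $S_k$ in the first bracket of \eqref{eq:Psi1} contributes through the mean of $r^k\zeta^2v^{k-2}$. This mean is $0$ for $k=2$ and $O(r^{k+2})$ for $k=3,4$.

The Hessian of $r^kQ_k$ has terms of two kinds, up to conjugation of the factors. A term $r^kS_l\,d^2S_{l'}$ is nonzero only if $l'\ge2$. Then $k\ge3$ and the term is $O(r^5)$. A term $r^kdS_l\,dS_{l'}$ is evaluated on the vectors $\zeta e_{\pm3}$, and
\[
dS_l[\zeta e_{\pm3}]=l\sum_jv_j^{l-1}\zeta_j^{1\pm3}
\]
is $0$ for $l=1$ and $O(r^2)$ for $l=2$. As $l+l'\le4$, such a term is $O(r^8)$. This proves the claim.

What remains is the real part of the $(e_3,e_3)$ entry of \eqref{eq:logpart}, with $T_1$ omitted. By \eqref{eq:table},
\begin{align*}
\ska{\cK f,f}&=-2\mu_3\re\xi^0+6pq\,\tau(w_2w_{-2}w_3)\varepsilon^2+O(r^5)\\
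&=\big(p+\tfrac{50}3pq\big)\varepsilon^2+O(r^5)=\tfrac{1863}{961}\varepsilon^2+O(r^5).
\end{align*}

\emph{The second term of \eqref{eq:second}.} Since $\mathcal Qf=0$ and $V_3=0$, formula \eqref{eq:A} gives
\[
\cK f=\frac{\varepsilon}{\sqrt2}\big(U_1e_1+V_5e_5,\ U_3e_5\big)+O(r^3).
\]
The relevant inverse blocks are
\[
A_1(-3)^{-1}=\diag\big(-1,\tfrac13\big),\qquad A_5(-3)^{-1}=\frac3{31}\begin{pmatrix}3&-2\\-2&-9\end{pmatrix}.
\]
Hence, up to $O(r^5)$,
\[
-\ska{\mathcal G\cK f,\cK f}=\frac{\varepsilon^2}2\Big(U_1^2-\frac3{31}\big(3V_5^2-4V_5U_3-9U_3^2\big)\Big)
=\frac{\varepsilon^2}2\Big(\frac{3969}{961}+\frac{132759}{29791}\Big).
\]
Adding the two terms proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon} c)]
Fix a small $\eta>0$. For small $r>0$ we have $d(r,-3\pm\eta)<0$ by \eqref{eq:d0}, and $d(r,-3)>0$ by Lemma \ref{lem:d}. So $d(r,\cdot)$ has a real zero on each side of $-3$. Thus the double eigenvalue $e^{-6\pi i/7}$ of $Y$ splits into two different eigenvalues of $P_r$ on $S^1$. The same holds for its conjugate.

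The other eigenvalues of $Y$ are simple and lie on $S^1$. They, and the pair $\lambda_\pm(r)$, are handled as in the proof of Theorem \ref{thm:linear}. So $P_r$ has simple spectrum on $S^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
If $\phi$ is conformal on $\Omega$, then
\begin{equation}\label{eq:conformal}
g_{\phi(\Omega)}(\phi(x),\phi(y))=g_\Omega(x,y)-\frac1{2\pi}\log\Big|\frac{\phi(x)-\phi(y)}{x-y}\Big|.
\end{equation}
For small $s$ the map $\phi(z)=z+sz^3$ is injective on $\Omega$. By \eqref{eq:conformal}, $0$ remains a nondegenerate minimum, and $\alpha$ is replaced by $\alpha-s/(2\pi)$. This is nonzero for small $s\ne0$.

If $\Omega$ is simply connected, let $\phi$ map $\Omega$ onto the unit disc with $\phi(0)=0$. In the disc $g=-\frac1{2\pi}\log|1-x\bar y|$. Since $0$ is critical, \eqref{eq:conformal} gives $\phi''(0)=0$ and
\[
g_\Omega(x,y)=g_\Omega(0,0)+\re\big(\alpha(x^2+xy+y^2)\big)+\frac{|\phi'(0)|^2}{2\pi}\re(x\bar y)+\dots
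\]
Hence the eigenvalues of $\nabla^2h(0)$ differ by $12|\alpha|$. In both cases Theorem \ref{thm:polygon} yields (P).
\end{proof}

\section{Nonlinear stability for two vortices}\label{sec:pairs}

Assume the hypotheses of Theorem \ref{thm:pair}. We use the following classical facts.
\begin{itemize}
\item The function $g$ is real analytic.
\item We have $\Delta h>0$, since $\Delta h$ is a positive multiple of the Bergman kernel on the diagonal \cite{Su}.
\item We have $h(x)\to\infty$ as $x\to\partial\Omega$. Indeed, $h(x)$ is the average of $-\frac1{2\pi}\log|\cdot-x|$ for the harmonic measure at $x$. This measure concentrates when $x$ approaches a regular boundary point.
\item If $\Omega$ is simply connected, then $e^{-2\pi h(x)}$ is the conformal radius. By Koebe's theorem it is at most $4\operatorname{dist}(x,\partial\Omega)$.
\end{itemize}

\subsection{Restriction to energy levels}

The reduction in this subsection also underlies \cite{FW}. Put $c=(\Gamma_1z_1+\Gamma_2z_2)/\Gamma$ and $z_1-z_2=\rho e^{i\theta}$. Then
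\[
\Gamma\dot c=J\nabla_cH,\qquad \frac L\Gamma\rho\dot\theta=-\partial_\rho H,\qquad H=-\frac L\pi\log\rho-F,
\]
and $F=\Gamma^2h(c)+O(\rho)$. In particular $\dot\theta=\frac\Gamma{\pi\rho^2}(1+O(\rho))$.

The level $H=-\frac L\pi\log\delta$ is given by $\rho e^{\pi F/L}=\delta$. For $c$ near $0$ and small $\delta$, this defines $\rho$ as an analytic function of $(c,\theta,\delta)$, and
\[
\rho^2=\delta^2e^{-\beta h(c)}+O(\delta^3),\qquad\beta=2\pi\Gamma^2/L .
\]
Note that $\beta<0$ or $\beta\ge8\pi$. With $\theta$ as time, the motion on the level is $dc/d\theta=\frac\pi\beta J\nabla_c\rho^2$. The map $\mathcal P_\delta$ from $\theta=2\pi$ back to $\theta=0$ is therefore area preserving and analytic in $(c,\delta)$, and
\begin{equation}\label{eq:P}
\mathcal P_\delta=\id+\epsilon\big(J\nabla K+O(\delta)\big),\qquad\epsilon=2\pi^2\delta^2,\qquad K=-\frac1\beta e^{-\beta h}.
\end{equation}
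It is the return map or its inverse. The function $K$ is an increasing function of $h$.

We call a fixed point of an area preserving map $\mathcal P$ \emph{robustly stable} if the following holds. Every neighbourhood $U$ of it contains a neighbourhood $U'$ such that each area preserving map sufficiently $\cC^\infty$-close to $\mathcal P$ has an invariant closed disc lying between $U'$ and $U$. A robustly stable fixed point of $\mathcal P_\delta$ gives an orbitally stable periodic solution, because the neighbouring energy levels are described by the maps $\mathcal P_{\delta'}$ with $\delta'$ close to $\delta$.

We shall use Moser's small twist theorem \cite{Mo}, see also \cite[\S\S32--34]{SM}.

\begin{theorem}[Moser]\label{thm:moser}
Let $\varphi$ be real analytic with $\varphi'\ne0$ on a compact interval $\mathcal I$. There are $l_0\in\mathbb N$ and $\eta_0>0$ with the following property. Let $\vartheta\in\R$ and $0<\epsilon\le1$, and consider a smooth map
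\[
(\theta,I)\mapsto\big(\theta+\vartheta+\epsilon(\varphi(I)+f_1),\ I+\epsilon f_2\big)
\]
on $(\R/2\pi\Z)\times\mathcal I$ with $\|f_1\|_{\cC^{l_0}}+\|f_2\|_{\cC^{l_0}}<\eta_0$. If every noncontractible Jordan curve meets its image, then the map has an invariant curve that is a graph over $\theta$.
\end{theorem}

Our maps will be area preserving embeddings of a disc that move its centre only slightly. On an annulus around the centre they have the intersection property, since otherwise one of two discs of equal area would lie in the interior of the other. An invariant curve then bounds an invariant disc.

\subsection{Absence of isochronous centres}

A nondegenerate local minimum of a function $K$ is \emph{isochronous} if all nearby orbits of $J\nabla K$ have the same minimal period.

\begin{lemma}\label{lem:iso}
Let $U\subset\R^2$ be a domain and $K^*\le\infty$. Let $K:U\to(-\infty,K^*)$ be real analytic, with $\{K\le E\}$ compact for all $E<K^*$. Suppose that $0$ is an isochronous minimum with period $T$. Then $U$ is simply connected, and $\{K<E\}$ has area $T(E-K(0))$ for $K(0)<E<K^*$.
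\end{lemma}

\begin{proof}
The flow of $J\nabla K$ is complete. Its time-$T$ map is analytic and equals the identity near $0$, hence everywhere.

Let $U_E$ be the component of $\{K<E\}$ containing $0$. Let $E^*$ be the supremum of the values $E<K^*$ for which $0$ is the only critical point in $\overline{U_E}$. For $E<E^*$ the set $U_E$ is a disc bounded by one orbit. The minimal period of this orbit is continuous in $E$ and divides $T$, so it equals $T$. The period is the derivative of the enclosed area, so $|U_E|=T(E-K(0))$.

If $E^*<K^*$, then $\partial U_{E^*}$ contains a critical point. Orbits $\partial U_E$ that pass close to it stay close to it during the time $T$. So they cannot surround $0$, a contradiction. Hence $E^*=K^*$. The union of the $U_E$ is then open and closed in $U$, so it equals $U$, and $U_E=\{K<E\}$.
\end{proof}

\begin{lemma}\label{lem:noniso}
The following functions have no isochronous minimum:
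\begin{enumerate}
\item[a)] the function $K$ in \eqref{eq:P};
\item[b)] $ax^2+V(y)$, where $a>0$ and $V\ge0$ is a polynomial of degree $m\ge3$.
\end{enumerate}
\end{lemma}

For smooth domains and hydrodynamic Green's functions, part a) is known from \cite{FW}. Part b) is classical.

\begin{proof}
We argue by contradiction using Lemma \ref{lem:iso}. In b) the area of the sublevel sets is $O(E^{1/2+1/m})=o(E)$, so it is not linear in $E$.

In a) with $\beta<0$ we have $K^*=\infty$, and $\Omega$ would have infinite area. If $\beta\ge8\pi$, then $K^*=0$. In this case $\Omega$ is simply connected and $|\{K\ge E\}|=T|E|$ for $E<0$ near $0$. Take a disc of radius $s$ in $\Omega$ that touches $\partial\Omega$. On this disc $e^{-2\pi h}\le8s$ by Koebe's theorem. Thus $\pi s^2\le\frac T\beta(8s)^{\beta/(2\pi)}$. This fails for small $s$, because $\beta/(2\pi)\ge4$.
\end{proof}

\subsection{Nondegenerate minima}

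\begin{lemma}\label{lem:nondeg}
Let $K$ be real analytic with a nondegenerate minimum at $0$ that is not isochronous. Let $\mathcal P_n$ be analytic area preserving maps with $(\mathcal P_n-\id)/\epsilon_n\to J\nabla K$ in $\cC^\infty$ near $0$, where $\epsilon_n\to0$. For large $n$, the map $\mathcal P_n$ has exactly one fixed point in a fixed small neighbourhood of $0$. It tends to $0$ and is robustly stable.
\end{lemma}

\begin{proof}
The fixed point is given by the implicit function theorem, and we translate it to $0$.

Let $\sum_{j\ge1}b_j(K)|z|^{2j}$ be the Birkhoff normal form of $K-K(0)$. The area enclosed by a level curve is analytic in the energy, and its Taylor series is determined by the $b_j$. Since the minimum is not isochronous, $b_k(K)\ne0$ for some $k\ge2$. In one degree of freedom there are no resonances, so $b_k$ is a continuous function of the Taylor coefficients of degree at most $2k$.

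The $(2k-1)$-jets of area preserving maps fixing $0$ form a Lie group. Its Lie algebra consists of the fields $J\nabla Q$, where $Q$ is a polynomial with terms of degrees $2,\dots,2k$. The exponential map is a local diffeomorphism. So the jet of $\mathcal P_n$ equals $\exp(\epsilon_nJ\nabla Q_n)$, where $Q_n$ converges to the Taylor polynomial of $K-K(0)$. For large $n$ we therefore have $b_k(Q_n)\ne0$.

Fix such an $n$, and let $l\in\{2,\dots,k\}$ be the least index with $b_l(Q_n)\ne0$. In coordinates that normalize $Q_n$ up to degree $2k$,
\[
\mathcal P_n(z)=z\exp\big(i(\vartheta_0+\vartheta_1|z|^{2l-2})\big)+O(|z|^{2l}),\qquad\vartheta_1\ne0.
\]
With $z=s\sqrt Ie^{i\theta}$ and $1\le I\le2$, this map is
\[
(\theta,I)\mapsto\big(\theta+\vartheta_0+s^{2l-2}(\vartheta_1I^{l-1}+O(s)),\ I+s^{2l-2}O(s)\big).
\]
For each small $s$, Theorem \ref{thm:moser} applies to $\mathcal P_n$ and to all area preserving maps close enough to it. This is robust stability.
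\end{proof}

\subsection{Degenerate minima}

\begin{lemma}\label{lem:deg}
If $0$ is a degenerate strict local minimum of $h$, then for every small $\delta>0$ the map $\mathcal P_\delta$ has a robustly stable fixed point. It tends to $0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Since $\Delta h>0$, the Hessian of $K$ at $0$ has rank one. Choose orthogonal coordinates $c=(x,y)$ with $K_{xx}(0)>0$. The second component of $(\mathcal P_\delta-\id)/\epsilon$ is $-K_x+O(\delta)$. It vanishes on an analytic curve $x=\chi_\delta(y)$. We take $x-\chi_\delta(y)$ as the new coordinate $x$, which preserves area. The map becomes
\[
x_1=x+\epsilon\big(V_\delta'(y)+xG\big),\qquad y_1=y-\epsilon xA.
\]
Here $A$, $G$ and $V_\delta$ are analytic in $(x,y,\delta)$, and $A>0$. Moreover
\[
V_0(y)=K(\chi_0(y),y)-K(0)=\gamma y^{2k}+\dots,\qquad\gamma>0,\quad k\ge2.
\]
At $x=0$ the Jacobian determinant is $1+\epsilon G+\epsilon^2AV_\delta''=1$. Hence $G=-\epsilon A(0,y)V''_\delta(y)+xG_1$ with $G_1$ analytic.

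Let $y_\delta$ minimize $V_\delta$ on a fixed small interval around $0$. Then $y_\delta\to0$, and $(0,y_\delta)$ is a fixed point. The Taylor coefficients $\gamma_j=V_\delta^{(j)}(y_\delta)/j!$ satisfy $\gamma_1=0$, $\gamma_2\ge0$, $\gamma_2\to0$ and $\gamma_{2k}\to\gamma$.

We rescale by $x=\kappa\xi$ and $y=y_\delta+s\eta$, and we put
\[
\tilde V(\eta)=\kappa^{-2}\big(V_\delta(y_\delta+s\eta)-V_\delta(y_\delta)\big),\qquad\tilde\epsilon=\epsilon\kappa/s.
\]
The rescaled map $\tilde{\mathcal P}$ is area preserving and reads
\[
\xi_1=\xi+\tilde\epsilon\big(\tilde V'(\eta)-\tilde\epsilon\,\xi A(0,y)\tilde V''(\eta)+s\xi^2G_1\big),\qquad\eta_1=\eta-\tilde\epsilon\,\xi A.
\]
Suppose that $s\to0$, $\kappa/s\to0$, $A(0,y_\delta)\to A_*>0$ and $\tilde V\to V_*$ in $\cC^\infty_{\rm loc}$. Then
\begin{equation}\label{eq:limit}
(\tilde{\mathcal P}-\id)/\tilde\epsilon\to J\nabla K_*\ \text{ in }\cC^\infty_{\rm loc},\qquad K_*=\tfrac12A_*\xi^2+V_*(\eta).
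\end{equation}

\emph{Case 1: $\gamma_2=0$.} The fixed point is parabolic, and we follow the approach of Sim\'o \cite{Si} and of Aharonov and Elias \cite{AE}. The first nonzero coefficient is some $\gamma_{2l}>0$ with $2\le l\le k$. Keep $\delta$ fixed, take $\kappa=s^l$ and let $s\to0$. Then \eqref{eq:limit} holds with $V_*=\gamma_{2l}\eta^{2l}$.

As a function of its action, $K_*$ is a multiple of $I^{2l/(l+1)}$, which has nonzero second derivative. Use action-angle variables on $\{1\le K_*\le2\}$. For each small $s$, Theorem \ref{thm:moser} applies to $\tilde{\mathcal P}$ and to all area preserving maps close enough to it. So the fixed point is robustly stable.

\emph{Case 2: $\gamma_2>0$.} Suppose that robust stability fails along a sequence $\delta_n\to0$ of such parameters. Choose
\[
s=\min_{3\le j\le2k}\big(\gamma_2/|\gamma_j|\big)^{1/(j-2)},\qquad\kappa^2=\gamma_2s^2,
\]
omitting the indices with $\gamma_j=0$. The index $j=2k$ shows that $s\to0$ and that $s^{2k}/\kappa^2$ is bounded. Also $\kappa/s=\sqrt{\gamma_2}\to0$.

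The coefficient of $\eta^2$ in $\tilde V$ is $1$. The coefficients of $\eta^3,\dots,\eta^{2k}$ have maximal modulus $1$. The remainder is $O(s)$ in $\cC^\infty_{\rm loc}$. Along a subsequence, \eqref{eq:limit} therefore holds with a polynomial $V_*=\eta^2+\dots$ of degree at least $3$. Since $y_\delta$ is a minimizer, $V_*\ge0$. By Lemma \ref{lem:noniso} b) and Lemma \ref{lem:nondeg}, the fixed point is robustly stable for large $n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
If the minimum is degenerate, apply Lemma \ref{lem:deg}. If it is nondegenerate, apply Lemma \ref{lem:noniso} a) and Lemma \ref{lem:nondeg} to \eqref{eq:P} along an arbitrary sequence $\delta_n\to0$. In both cases $\mathcal P_\delta$ has, for all small $\delta>0$, a robustly stable fixed point tending to $0$. Along the corresponding solution $\rho=O(\delta)$, and the period is $O(\delta^2)$.

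In the nondegenerate case, $z^{(r)}$ lies on a level with $\delta=O(r)$. Its centre $c$ tends to $0$, and $\theta$ changes by $\pm2\pi$ in one period. So it corresponds to the unique fixed point of $\mathcal P_\delta$ near $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:every}]
The set of global minimizers of $h$ is compact and nonempty. By Theorem \ref{thm:pair} it suffices to show that its points are isolated.

At a nonisolated minimizer the Hessian has rank one. In coordinates with $h_{xx}>0$, all nearby minimizers lie on the analytic arc $\{h_x=0\}$. By analyticity $h$ is constant on this arc. So the nonisolated minimizers form a compact one-dimensional manifold without boundary. If it is nonempty, it contains a Jordan curve, whose interior lies in $\Omega$ by simple connectivity. Since $\Delta h>0$, the maximum principle gives $h<\min h$ in that interior, which is impossible.
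\end{proof}

\begin{thebibliography}{99}
\bibitem{AE} D.~Aharonov, U.~Elias, Parabolic fixed points, invariant curves and action-angle variables, \emph{Ergodic Theory Dynam. Systems} 10 (1990), 231--245.
\bibitem{BD} T.~Bartsch, Q.~Dai, Periodic solutions of the $N$-vortex Hamiltonian system in planar domains, \emph{J. Differential Equations} 260 (2016), 2275--2295.
\bibitem{BG} T.~Bartsch, B.~Gebhard, Global continua of periodic solutions of singular first-order Hamiltonian systems of $N$-vortex type, \emph{Math. Ann.} 369 (2017), 627--651.
\bibitem{CS} H.~E.~Cabral, D.~S.~Schmidt, Stability of relative equilibria in the problem of $N+1$ vortices, \emph{SIAM J. Math. Anal.} 31 (2000), 231--250.
\bibitem{FW} J.~F\'ejoz, Q.~Wang, On the dynamics of two vortices in a domain, arXiv:2611.37638.
\bibitem{GO} B.~Gebhard, R.~Ortega, Stability of periodic solutions of the $N$-vortex problem in general domains, \emph{Regul. Chaotic Dyn.} 24 (2019), 649--670; arXiv:1808.09760.
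\bibitem{Ha} T.~H.~Havelock, The stability of motion of rectilinear vortices in ring formation, \emph{Philos. Mag.} 11 (1931), 617--633.
\bibitem{IQS} S.~Ibrahim, R.~Qin, S.~Shen, Two-point vortex confinement in a simply connected domain, arXiv:2512.05574.
\bibitem{Ku} L.~G.~Kurakin, On the stability of Thomson's vortex configurations inside a circular domain, \emph{Regul. Chaotic Dyn.} 15 (2010), 40--58.
\bibitem{KY} L.~G.~Kurakin, V.~I.~Yudovich, The stability of stationary rotation of a regular vortex polygon, \emph{Chaos} 12 (2002), 574--595.
\bibitem{Mo} J.~Moser, On invariant curves of area-preserving mappings of an annulus, \emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1962), 1--20.
\bibitem{SM} C.~L.~Siegel, J.~K.~Moser, \emph{Lectures on Celestial Mechanics}, Springer, 1971.
\bibitem{Si} C.~Sim\'o, Stability of degenerate fixed points of analytic area preserving mappings, \emph{Ast\'erisque} 98--99 (1982), 184--194.
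\bibitem{Su} N.~Suita, Capacities and kernels on Riemann surfaces, \emph{Arch. Rational Mech. Anal.} 46 (1972), 212--217.
\bibitem{YS} V.~A.~Yakubovich, V.~M.~Starzhinskii, \emph{Linear Differential Equations with Periodic Coefficients}, Wiley, 1975.
\end{thebibliography}
\end{document}
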